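\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Arbitrage Cycles and the Theory of the Second Best}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Reducing some distortions while others remain can lower welfare. We characterize the reforms of ad valorem taxes, tariffs, and markups that are safe, in the sense that with lump-sum compensation no household loses, whatever the elasticities of substitution. When goods are normal and net substitutes, a reform of any size is safe if and only if the return on every arbitrage cycle ends up between zero and its initial value. If each rate may apply to many goods, the only safe reforms raise all gross rates to a common power between zero and one. Without substitutability, only the powers zero and one remain. Among three or more countries, this geometric cut is the only safe formula for reducing tariffs. Proportional cuts, the Swiss formula, and caps on the highest rates can each make every country worse off.
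\end{abstract}

\section{Introduction}\label{sec:intro}

Removing every distortion from a convex economy makes it efficient. Removing only some can make it less efficient than before, because the distortions that remain may have been offset by those that were removed. \citet{LipseyLancaster1956} concluded that there is no a priori way to rank situations in which some of the conditions for optimality hold and others fail. The theory of piecemeal reform has since found exceptions, notably proportional cuts in all distortions and cuts in the largest one \citep{FosterSonnenschein1970,Hatta1977}. These are sufficient conditions, and for ad valorem rates they rely on special structure, such as fixed producer prices or only two goods. Fifty years after the original article, \citet{Lipsey2007} still doubted that useful general rules exist. We take up the question that this literature leaves open: exactly which pairs of distorted situations can be ranked from the distortions alone?

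We answer it for economies with any number of goods, households, and producers, in which each agent faces its own ad valorem wedges and all prices adjust. A reform is \emph{safe} if, whatever the preferences and technologies, it can be combined with lump-sum transfers so that no household loses. The answer is stated in terms of \emph{arbitrage cycles}. An arbitrageur exempt from the wedges could exchange one good for a second at one agent's prices, the second for a third at the next agent's prices, and so on back to the first good. Market prices cancel along the way, so the return on the cycle depends only on the wedges. Theorem~\ref{thm:main} shows that when goods are normal and net substitutes, replacing the wedges $\tau$ by the wedges $\sigma$ is safe if and only if
\[
	\min\{0,g_\tau(C)\}\ \le\ g_\sigma(C)\ \le\ \max\{0,g_\tau(C)\}
	\qquad\text{for every cycle }C,
\]
where $g$ is the logarithmic return. The reform need not be small, and the wedges may include subsidies.

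Three tariffs illustrate the condition. Country~1 taxes the good of country~2 at 20 percent and the good of country~3 at 50 percent, and country~2 taxes the good of country~3 at 25 percent. Because $1.20\times1.25=1.50$, exchanging good~3 for good~1 directly is as attractive as exchanging it by way of good~2, and the cycle through the three goods has no return. If these are the only margins on which agents substitute, the tariffs cause no waste. Halving every rate gives $1.10\times1.125<1.25$ and opens an arbitrage that did not exist before. Replacing every gross rate by its square root does not.

The proof follows the agents' own responses to the reform. With net substitutes, an agent's compensated response to any price change is a sum of swaps of one good for another, each at a rate between the old and the new relative price. Swaps can increase the use of every resource only if some of them form a cycle that absorbs more than it releases. Such a cycle must have a new return that is both positive and higher than its old return, and the condition excludes exactly this. Conversely, from any cycle that violates the condition we construct an economy that the reform harms.

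The condition becomes more demanding as goods are divided more finely, because cycles can then be repeated and combined. Theorem~\ref{thm:geometric} shows that if each rate may apply to many goods, the safe reforms are the \emph{geometric cuts}, which replace every gross rate $1+r$ by $(1+r)^t$ with the same $t\in[0,1]$, up to changes that have no real effect. Theorem~\ref{thm:complements} shows that if goods may also be complements, only $t=0$ and $t=1$ remain. Lipsey and Lancaster's negative conclusion therefore holds without exception when neither substitution patterns nor the number of goods is restricted, and substitutability restores exactly one family of reforms. Theorem~\ref{thm:main} also implies that the geometric cut is the only safe formula for multilateral tariff reduction among three or more countries (Corollary~\ref{cor:formula}).

\subsection{Related literature}\label{sec:literature}

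Theorem~\ref{thm:main} replaces the known sufficient conditions for ad valorem reform under substitutability with one condition that is also necessary. With fixed producer prices, \citet{FosterSonnenschein1970} and \citet{Bruno1972} show that proportional cuts raise welfare, and \citet{BertrandVanek1971} and \citet{Hatta1977} obtain the concertina rule, which lowers the highest rate when goods are net substitutes. \citet{AndersonNeary2007,AndersonNeary2016} enlarge the known rules to cones of welfare-improving reforms for a small open economy. With many countries and two goods, \citet{Vanek1964} and \citet{HattaFukushima1979} derive the corresponding rules for world welfare. In both settings every cycle compares just two rates (Corollary~\ref{cor:classical}), which explains why these rules work there and fail in general.

With many goods and flexible prices, the results on proportional reform mainly concern specific taxes \citep{Kawamata1974,Dixit1975,Rader1976,FukushimaKim1989}. The ad valorem equivalent of a specific tax depends on prices after the reform, and hence on elasticities, so these results do not rank given ad valorem rates. \citet{Kowalczyk1989} shows that a proportional cut of ad valorem rates can lower world welfare. \citet{TurunenRedWoodland1991} give necessary and sufficient conditions for a Pareto-improving differential reform to exist in a given world economy, and they apply these conditions to particular proposals. We instead characterize the finite reforms that work in every economy. Studies of misallocation evaluate changes in wedges for specified elasticities \citep{HsiehKlenow2009,BaqaeeFarhi2020}, and our results identify when the sign of such an evaluation is independent of that choice.

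Two tools are borrowed. Writing compensated responses as sums over pairs of goods is the device behind the concertina theorem \citep{Hatta1977}, and Lemma~\ref{lem:swaps} is an integrated form of it. Lemma~\ref{lem:shadow} is the standard construction of node potentials for networks with gains \citep[Chapter~15]{AhujaEtAl1993}.

The economy is described in Section~\ref{sec:environment}, and Section~\ref{sec:main} proves the characterization. Section~\ref{sec:together} derives the results on geometric cuts and complements, Section~\ref{sec:policy} applies the characterization to tariffs, and Section~\ref{sec:conclusion} discusses its limits. The Appendix contains the existence argument and the construction of counterexamples.

\section{Environment}\label{sec:environment}

We describe agents by their expenditure and profit functions, as is usual in the theory of piecemeal reform. For vectors, $x\ge y$ means that the inequality holds in every entry and $x\gg y$ that it is strict in every entry.

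\paragraph{Markets and transactions.} There are a finite set $K$ of markets and finitely many agents, consisting of a nonempty set $H$ of households and possibly some producers. Agent $j$ has a finite nonempty set $A_j$ of transactions. Transaction $a$ belongs to agent $j(a)$ and is a net purchase in market $k(a)$. An agent may have several transactions in one market. For example, goods produced from labor at constant cost, and measured in units of labor, are different transactions in the labor market.

A \emph{margin} is an ordered pair $(a,b)$ of distinct transactions of one agent. It leads from market $k(a)$ to market $k(b)$. We assume that some household has a transaction in each market and that the households' margins connect the markets. The markets, agents, and transactions form the \emph{structure} of the economy.

\paragraph{Wedges.} Given market prices $p\gg0$ and a vector of wedges $\tau$, the price of transaction $a$ is
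\[
	P_a=p_{k(a)}\,e^{\tau_a}.
\]
Thus $e^{\tau_a}$ is one plus a tax or tariff rate, or a gross markup, and $\tau_a$ may have either sign. A \emph{reform} replaces $\tau$ by another vector $\sigma$. We write $p'$ for market prices after the reform and $P'_a=p'_{k(a)}e^{\sigma_a}$ for the corresponding transaction prices.

\paragraph{Agents.} Household $j$ has the expenditure function $E_j(P,u_j)$, where $u_j\in\R$ is its utility and only the prices of its own transactions enter. For a producer, $E_j$ is minus its profit function and does not depend on utility. The agent's compensated net demand is $h_j=\nabla_PE_j$, with entries $h_a$. Total net demand in market $k$ is
\[
	X_k(P,u)=\sum_{a:\,k(a)=k}h_a(P,u),
\]
and the endowment in that market is $\omega_k$.

\begin{assumption}[Regular agents and normal goods]\label{ass:regular}
	Each $E_j$ is concave, homogeneous of degree one, and twice continuously differentiable in $P\gg0$, and $h_j$ is continuous in $(P,u_j)$. In addition:
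	\begin{enumerate}
		\item For a household, $h_j\gg0$ is nondecreasing in $u_j$, and $E_j$ increases strictly from $0$ to $\infty$ as $u_j$ ranges over $\R$.
		\item If a household's prices $P^n$ converge to a vector with some but not all entries zero and $h_j(P^n,u^n_j)$ is bounded, then $E_j(P^n,u^n_j)\to0$.
		\item Producers' net demands are bounded, and $\omega_k$ exceeds the supremum of their total net demand in market $k$.
	\end{enumerate}
\end{assumption}

Part~2 is the usual boundary condition, under which a household with positive income demands unbounded amounts as some of its goods become free. An \emph{economy} on a structure is a list of functions $E_j$ and endowments $\omega$ that satisfies Assumption~\ref{ass:regular}.

\begin{assumption}[Net substitutes]\label{ass:subs}
	$\partial h_a/\partial P_b\ge0$ for every margin $(a,b)$, at all prices and utilities.
\end{assumption}

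Households with CES preferences satisfy both assumptions for any positive finite elasticity. So do households with Cobb--Douglas preferences over CES sectors whose elasticities are at least one, as in multi-sector gravity models without intermediate inputs. Assumption~\ref{ass:subs} is automatic for an agent with two transactions. Section~\ref{sec:complements} drops it.

\paragraph{Equilibrium.} An \emph{equilibrium at $\tau$} is a pair $(p,u)$ with $p\gg0$ and $X(P,u)=\omega$. Its allocation is $h(P,u)$. By market clearing, the households' total expenditure equals the sum of the value $p\cdot\omega$ of the endowments, profits, and the revenue $\sum_a(P_a-p_{k(a)})h_a$ from the wedges. The equilibria at $\tau$ are therefore the competitive outcomes that balanced lump-sum transfers can support.

\begin{definition}[Safe reform]\label{def:safe}
	A reform from $\tau$ to $\sigma$ is \emph{safe in all economies} if, for every economy on the structure and every equilibrium $(p,u)$ at $\tau$, there is an equilibrium $(p',u')$ at $\sigma$ with $u'\ge u$. It is \emph{safe with substitutes} if this holds for every economy that satisfies Assumption~\ref{ass:subs}.
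\end{definition}

\paragraph{Cycles.} A \emph{walk} is a sequence of margins $(a_1,b_1),\dots,(a_m,b_m)$ with $k(b_i)=k(a_{i+1})$ for $i<m$. It is \emph{closed} if $k(b_m)=k(a_1)$. A \emph{cycle} is a closed walk in which the markets $k(a_1),\dots,k(a_m)$ are distinct. An agent may appear more than once in a cycle, and a margin within one market is a cycle of length one. The \emph{return} on a closed walk $C$ is
\[
	g_\tau(C)=\sum_{i=1}^m(\tau_{a_i}-\tau_{b_i}).
\]
An agent is willing to exchange $P_a/P_b$ units of $b$ for one unit of $a$, and whatever the market prices,
\begin{equation}
	\prod_{i=1}^m\frac{P_{a_i}}{P_{b_i}}=e^{g_\tau(C)} .
	\label{eq:return}
\end{equation}
A marginal unit passed around $C$ at the agents' own rates therefore comes back as $e^{g_\tau(C)}$ units.

\begin{definition}[Narrowing]\label{def:narrow}
	The wedges $\sigma$ \emph{narrow} $\tau$ if, for every cycle $C$, the return $g_\sigma(C)$ lies in the closed interval between $0$ and $g_\tau(C)$.
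\end{definition}

Reversing a cycle changes the sign of both returns, so an equivalent condition is
\begin{equation}
	g_\sigma(C)\le\max\{0,g_\tau(C)\}\qquad\text{for every cycle }C.
	\label{eq:narrow}
\end{equation}

\section{Safe Reforms}\label{sec:main}

We first compare the resources needed to sustain given utilities before and after a reform (Section~\ref{sec:lemmas}). We then turn this comparison into a ranking of equilibria (Section~\ref{sec:theorem}) and recover the classical rules (Section~\ref{sec:classical}).

\subsection{Swaps and shadow prices}\label{sec:lemmas}

Let $\one_a$ be the unit vector of transaction $a$.

\begin{lemma}[Compensated responses are swaps]\label{lem:swaps}
	Under Assumptions~\ref{ass:regular} and~\ref{ass:subs}, fix $u$ and any transaction prices $P,P'\gg0$. There are a set of margins, called \emph{swaps}, and numbers $f_{ab}>0$ and $\rho_{ab}$ for each swap $(a,b)$, such that
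	\begin{equation}
		h(P',u)-h(P,u)=\sum_{\text{swaps }(a,b)}f_{ab}\,(\rho_{ab}\one_b-\one_a),
		\qquad
		\frac{P_a}{P_b}<\rho_{ab}<\frac{P'_a}{P'_b}.
		\label{eq:swaps}
	\end{equation}
\end{lemma}

\begin{proof}
	Consider one agent. Let $\delta_a=\log(P'_a/P_a)$ and $P_a(s)=P_ae^{s\delta_a}$ for $s\in[0,1]$, and let $S_{ab}(s)=\partial h_a/\partial P_b$ at $P(s)$. The matrix $S$ is symmetric, and $\sum_bS_{ab}(s)P_b(s)=0$ by homogeneity, so
	\[
		\frac{dh_a}{ds}=\sum_{b\neq a}S_{ab}(s)\,P_b(s)\,(\delta_b-\delta_a).
	\]
	Integrating, a pair with $\delta_a>\delta_b$ lowers $h_a$ by
	\[
		f_{ab}=(\delta_a-\delta_b)\int_0^1S_{ab}(s)P_b(s)\,ds\ \ge0
	\]
	and raises $h_b$ by $(\delta_a-\delta_b)\int_0^1S_{ab}(s)P_a(s)\,ds$. If $f_{ab}=0$, both amounts are zero. If $f_{ab}>0$, call $(a,b)$ a swap and let $\rho_{ab}$ be the ratio of the second amount to the first. It is an average, with a continuous density, of the strictly increasing function $P_a(s)/P_b(s)$, and so lies strictly between the values of that function at $0$ and $1$.
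\end{proof}

A swap releases $f_{ab}$ units in market $k(a)$ and absorbs $\rho_{ab}f_{ab}$ units in market $k(b)$. To compare these amounts across agents, we need one set of prices for the whole economy.

\begin{lemma}[Shadow prices]\label{lem:shadow}
	Assign to each margin in some set a rate $\rho_{ab}\in(0,\bar\rho]$, where $\bar\rho\ge1$. If the product of the rates is at most one around every cycle of these margins, there are numbers $q_k\in[1,\bar\rho^{\,|K|}]$ such that $\rho_{ab}\,q_{k(b)}\le q_{k(a)}$ for every margin in the set.
\end{lemma}

\begin{proof}
	Let $q_k$ be the supremum of the product of the rates over walks in the set that start at $k$, counting the empty walk with product one. Deleting a cycle from a walk does not lower its product, so the supremum is attained by a walk with fewer than $|K|$ margins. This gives the bounds. Placing $(a,b)$ in front of the best walk from $k(b)$ gives a walk from $k(a)$, which proves the inequality.
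\end{proof}

\begin{lemma}[Narrowing saves resources]\label{lem:saves}
	Under Assumptions~\ref{ass:regular} and~\ref{ass:subs}, let $\sigma$ narrow $\tau$, and fix any $u$ and any market prices $p,p'\gg0$. Then the product of the rates in~\eqref{eq:swaps} is less than one around every cycle of swaps. Moreover, $X(P',u)\ge X(P,u)$ only if there is no swap, in which case $h(P',u)=h(P,u)$.
\end{lemma}

\begin{proof}
	For a cycle $C$ of swaps, equations~\eqref{eq:return} and~\eqref{eq:swaps} give
	\[
		e^{g_\tau(C)}<\prod_{(a,b)\in C}\rho_{ab}<e^{g_\sigma(C)} .
	\]
	Thus $g_\sigma(C)>g_\tau(C)$, and~\eqref{eq:narrow} forces $g_\sigma(C)\le0$, so the product is less than one. There are finitely many cycles, so Lemma~\ref{lem:shadow} applies to the rates $(1+\varepsilon)\rho_{ab}$ for some $\varepsilon>0$. It yields $q\gg0$ with $\rho_{ab}q_{k(b)}<q_{k(a)}$ for every swap. If there is at least one swap, then
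	\[
		q\cdot\bigl(X(P',u)-X(P,u)\bigr)=\sum_{\text{swaps }(a,b)}f_{ab}\bigl(\rho_{ab}\,q_{k(b)}-q_{k(a)}\bigr)<0 ,
	\]
	which rules out $X(P',u)\ge X(P,u)$.
\end{proof}

Lemma~\ref{lem:saves} holds for all market prices $p'$. We therefore never need to solve for the response of prices to the reform, which is where the elasticities would enter.

\subsection{The characterization}\label{sec:theorem}

Two further lemmas, both proved in Appendix~\ref{app:proofs}, connect resource use to equilibrium. The first distributes the resources that a reform saves.

\begin{lemma}[Compensation]\label{lem:exist}
	Under Assumption~\ref{ass:regular}, let $(p,u)$ be an equilibrium at $\tau$. Suppose that either (i) Assumption~\ref{ass:subs} holds and $\sigma$ narrows $\tau$, or (ii) $\sigma=0$. Then there is an equilibrium $(p',u')$ at $\sigma$ with $u'=u$ or $u'\gg u$.
\end{lemma}

The second builds economies in which a reform fails. A \emph{spanning tree} is a set $T$ of $|K|-1$ margins that connects the markets when directions are ignored. Let $P_a=e^{\tau_a}$. Given $T$, the equations
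\begin{equation}
	\frac{q_{k(a)}}{q_{k(b)}}=\frac{P_a}{P_b}=\frac{P^*_a}{P^*_b}
	\quad\text{for all }(a,b)\in T,
	\qquad
	P^*_a=p^*_{k(a)}e^{\sigma_a},
	\label{eq:tree}
\end{equation}
determine vectors $q\gg0$ and $p^*\gg0$ up to scale. If substitution along the tree is strong, these are approximately the shadow prices and the market prices after the reform. We abbreviate $q_{k(a)}$ as $q_a$.

\begin{lemma}[Harmful substitution]\label{lem:witness}
	Suppose that for some spanning tree and some agent $j_0$ there are nonzero bundles $x,y\in\R_+^{A_{j_0}}$ with
	\begin{equation}
		P\cdot x<P\cdot y,\qquad P^*\cdot y<P^*\cdot x,\qquad q\cdot x<q\cdot y .
		\label{eq:witness}
	\end{equation}
	Then there are an economy with homothetic households and an equilibrium at $\tau$ such that every equilibrium at $\sigma$ makes some household worse off, and some equilibrium at $\sigma$ makes every household worse off. If $x$ and $y$ are multiples of two different unit vectors, the economy satisfies Assumption~\ref{ass:subs}.
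\end{lemma}

Condition~\eqref{eq:witness} says that the reform induces the agent to switch from $x$ to $y$, although $y$ costs society more.

\begin{theorem}[Safe reforms]\label{thm:main}
	A reform from $\tau$ to $\sigma$ is safe with substitutes if and only if $\sigma$ narrows $\tau$. More precisely:
	\begin{enumerate}
		\item Let $\sigma$ narrow $\tau$, and let the economy satisfy Assumptions~\ref{ass:regular} and~\ref{ass:subs}. For every equilibrium at $\tau$, some equilibrium at $\sigma$ either has the same allocation or makes every household better off. No equilibrium at $\tau$ Pareto dominates an equilibrium at $\sigma$.
		\item If $\sigma$ does not narrow $\tau$, the conclusion of Lemma~\ref{lem:witness} holds in an economy that satisfies both assumptions.
	\end{enumerate}
\end{theorem}

\begin{proof}
	For Part~1, let $(p,u)$ and $(p',u')$ be equilibria at $\tau$ and $\sigma$ with $u\ge u'$. Because goods are normal,
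	\[
		X(P,u')\le X(P,u)=\omega=X(P',u').
	\]
	Lemma~\ref{lem:saves} gives $h(P',u')=h(P,u')$, so the inequality is an equality. Each $h_a(P,\cdot)$ is nondecreasing, so $h(P,u')=h(P,u)$. Since $E_j=P\cdot h_j$ is strictly increasing in utility, $u'=u$, and the two allocations coincide. This proves the last claim of Part~1, and together with Lemma~\ref{lem:exist} it proves the first.

	For Part~2, let $C$ be a cycle with $g_\sigma(C)>\max\{0,g_\tau(C)\}$, and let $(a,b)$ be its last margin. Its other margins form a path through distinct markets from $k(b)$ to $k(a)$, which is empty if $C$ has length one. Extend this path to a spanning tree. By~\eqref{eq:tree}, the price ratios along the path multiply to $q_b/q_a$ under both $P$ and $P^*$, so~\eqref{eq:return} gives
	\[
		\frac{P_a}{P_b}=e^{g_\tau(C)}\,\frac{q_a}{q_b},
		\qquad
		\frac{P^*_a}{P^*_b}=e^{g_\sigma(C)}\,\frac{q_a}{q_b}.
	\]
	Choose $\gamma$ with $\max\{0,g_\tau(C)\}<\gamma<g_\sigma(C)$. Then $x=\one_a$ and $y=e^\gamma(q_a/q_b)\one_b$ satisfy~\eqref{eq:witness}, and Lemma~\ref{lem:witness} applies.
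\end{proof}

With one household, no transfers are needed. Part~1 with $\sigma=\tau$ shows that the household's equilibrium utility is unique, and the theorem says that this utility is at least as high at $\sigma$ in every economy with substitutes exactly when $\sigma$ narrows $\tau$.

\begin{remark}[Strict and gradual gains]\label{rem:strict}
	If the inequalities in Assumption~\ref{ass:subs} are strict, the absence of swaps means that no agent's relative prices change, and then $g_\sigma=g_\tau$ by~\eqref{eq:return}. A narrowing reform that changes some return can therefore make every household strictly better off. Moreover, if $\sigma$ narrows $\tau$, each point on the segment from $\tau$ to $\sigma$ narrows the earlier points, so the reform is also safe when phased in along that segment.
\end{remark}

\subsection{The classical rules}\label{sec:classical}

An economy with one market has fixed producer prices. It can be read as a closed economy with one factor and constant costs, or as a small open economy whose single market is that for foreign exchange.

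\begin{corollary}[One market or two goods]\label{cor:classical}
	With one market, a reform is safe with substitutes if and only if $\sigma_a-\sigma_b$ lies between $0$ and $\tau_a-\tau_b$ for every margin $(a,b)$. With two markets and one transaction per agent in each, let $d_j$ and $d'_j$ be the difference between agent $j$'s wedges in the two markets before and after the reform. The reform is safe with substitutes if and only if $d'_i-d'_j$ lies between $0$ and $d_i-d_j$ for all agents $i$ and $j$.
\end{corollary}

\begin{proof}
	In the first case the cycles are the margins. In the second, a cycle consists of one agent's margin followed by an agent's margin in the opposite direction.
\end{proof}

With one market, any rule $\sigma_a=\varphi(\tau_a)$ whose slope lies between zero and one is therefore safe with substitutes. This includes the concertina rule, $\varphi(\tau)=\min\{\tau,\bar\tau\}$, and the proportional cut of ad valorem rates, $\varphi(\tau)=\log(1-\lambda+\lambda e^\tau)$ with $\lambda\in[0,1]$. These rules preserve the sign of the difference between two wedges. They need not preserve the sign of a longer sum of wedges, and in larger economies such sums are what matter.

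\section{When Must All Distortions Fall Together?}\label{sec:together}

Rates are usually set for categories of goods, and a reformer seldom knows how many distinct goods a category contains. This section identifies the reforms that are safe whatever that number is, first with substitutes and then without.

\subsection{Many goods in each category}\label{sec:subdivision}

The \emph{$n$-fold subdivision} of a structure has the same agents, markets $(k,i)$, and transactions $(a,i)$, for $i=1,\dots,n$. Transaction $(a,i)$ belongs to agent $j(a)$, takes place in market $(k(a),i)$, and carries the wedges $\tau_a$ and $\sigma_a$. The households' margins still connect the markets. Preferences and technologies need not treat the goods in a category symmetrically.

\begin{definition}[Geometric cut]\label{def:geometric}
	A reform is a \emph{geometric cut} with exponent $t\in[0,1]$ if there are numbers $\alpha_j$ and $\beta_k$ such that
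	\[
		\sigma_a=t\,\tau_a+\alpha_{j(a)}+\beta_{k(a)}\qquad\text{for every transaction }a.
	\]
\end{definition}

The terms $\alpha$ and $\beta$ have no real effect. The first scales all of one agent's prices, and the second is absorbed by a market price. Apart from them, a geometric cut raises every gross rate to the power $t$.

\begin{theorem}[Geometric cuts]\label{thm:geometric}
	A reform is safe with substitutes in every subdivision if and only if it is a geometric cut.
\end{theorem}

\begin{proof}
	A geometric cut multiplies the return on every cycle of every subdivision by $t$, so it is safe by Theorem~\ref{thm:main}.

	Conversely, suppose that the reform is safe with substitutes in every subdivision. Let $W$ be a closed walk $(a_1,b_1),\dots,(a_m,b_m)$ of the original structure. In the $m$-fold subdivision, the margins $\bigl((a_i,i),(b_i,i+1)\bigr)$, with $m+1$ read as $1$, form a cycle with the same returns as $W$. By Theorem~\ref{thm:main}, $g_\sigma(W)$ lies between $0$ and $g_\tau(W)$.

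	Let $\Gamma\subset\R^2$ consist of the origin and the pairs $(g_\tau(W),g_\sigma(W))$ over all closed walks $W$. Because the markets are connected, any closed walk can be made to start at a given market by adding a path and its reverse, which leaves its returns unchanged. Closed walks can then be concatenated and reversed, so $\Gamma$ is an additive group. It does not meet the open quadrant $\{(v,w):v<0<w\}$. The integer combinations of two linearly independent vectors come within a bounded distance of every point of the plane, and hence meet every open quadrant. So $\Gamma$ lies on a line through the origin. Every nonzero $(v,w)\in\Gamma$ has $v\neq0$ and $w/v\in[0,1]$, so there is $t\in[0,1]$ with $g_\sigma(W)=t\,g_\tau(W)$ for all $W$.

	The vector $\delta=\sigma-t\tau$ thus has zero return on every closed walk. Let $\beta_k$ be the sum of $\delta_a-\delta_b$ along any walk from $k$ to a fixed market. The sum does not depend on the walk, and $\delta_a-\delta_b=\beta_{k(a)}-\beta_{k(b)}$ for every margin. Hence $\delta_a-\beta_{k(a)}$ takes the same value $\alpha_j$ on all transactions of agent $j$.
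\end{proof}

The problem of \citet{LipseyLancaster1956} begins with a distortion that cannot be changed. Suppose that a reform must leave the nonzero return on one cycle as it is. Theorem~\ref{thm:geometric} then forces $t=1$, so the only reforms that are safe in every subdivision are those with no real effect. If no distortion is fixed, safe reform is possible at any pace, provided that all returns fall in the same proportion.

\subsection{Complements}\label{sec:complements}

Assumption~\ref{ass:subs} is restrictive, particularly for producers that use intermediate inputs \citep{LopezPanagariya1992}. The next theorem shows what remains without it.

\begin{theorem}[Unrestricted substitution]\label{thm:complements}
	A reform is safe in all economies on every subdivision if and only if it is a geometric cut with exponent $0$ or $1$.
\end{theorem}

\begin{proof}
	With exponent one, the reform leaves the set of equilibrium allocations unchanged. With exponent zero, it is equivalent to $\sigma=0$, and case~(ii) of Lemma~\ref{lem:exist} applies.

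	Conversely, by Theorem~\ref{thm:geometric} the reform is a geometric cut with some exponent $t$. Suppose first that every cycle has zero return under $\tau$. Then so does every closed walk, since a closed walk decomposes into cycles. The last step of the preceding proof, applied to $\tau$, shows that we may take $t=0$.

	Now let $(a_1,b_1),\dots,(a_m,b_m)$ be a cycle with return $g\neq0$ under $\tau$, and suppose that $0<t<1$. Extend its indices periodically. In the $(2m+1)$-fold subdivision, the margins $\bigl((a_i,i),(b_i,i+1)\bigr)$ for $i=1,\dots,2m$ form a path through distinct markets. Extend this path to a spanning tree. The three transactions $c_\nu=(a_1,1+\nu m)$, for $\nu=0,1,2$, belong to one agent and carry the same wedges. Multiplying equations~\eqref{eq:tree} along the first $\nu m$ margins gives
	\[
		\frac{P_{c_\nu}}{P_{c_0}}=1,
		\qquad
		\frac{P^*_{c_\nu}}{P^*_{c_0}}=e^{-\nu(1-t)g},
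		\qquad
		\frac{q_{c_\nu}}{q_{c_0}}=e^{-\nu g}.
	\]
	The numbers $1$, $e^{-(1-t)g}$, and $e^{-g}$ are distinct. By the Vandermonde determinant, the restrictions of $P$, $P^*$, and $q$ to the three transactions are linearly independent. Some vector $d$ supported on these transactions therefore has $P\cdot d>0$, $P^*\cdot d<0$, and $q\cdot d>0$. Any $x\gg0$ with $y=x+d\gg0$ satisfies~\eqref{eq:witness}, and Lemma~\ref{lem:witness} shows that the reform is not safe.
\end{proof}

The theorem is consistent with the result of \citet{FosterSonnenschein1970}, which does not require substitutes, because subdividing a single market makes producer prices flexible. The failure of geometric cuts is also not confined to specially chosen complements. It occurs for any household that violates Assumption~\ref{ass:subs} at one point.

\begin{proposition}[One pair of complements]\label{prop:domain}
	Let a household satisfy Assumption~\ref{ass:regular}, and suppose that $\partial h_a/\partial P_b<0$ at $(P,u)$ for some margin $(a,b)$. Let it be the only agent, and let its goods be produced from labor at constant unit costs $q$. For some $q\gg0$, wedges, and labor endowment, every geometric cut with exponent less than and sufficiently close to one lowers its utility.
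\end{proposition}

\begin{proof}
	Take labor as the numeraire. Given $q$, set $v_c=q_c/P_c$ and $\tau_c=-\log v_c$, and let the endowment be $q\cdot h(P,u)$. After a cut with exponent $t$, prices are $P_cv_c^{1-t}$. Let $w_{cd}=P_cP_d\,\partial h_c/\partial P_d$, a symmetric matrix whose rows sum to zero. The derivative of $q\cdot h$ with respect to $1-t$, at $t=1$ and fixed $u$, is $\sum_{c,d}w_{cd}\,v_c\log v_d$. Choose $q$ so that $v_a=M$, $v_b=\varepsilon\in(0,1)$, and all other entries of $v$ are one. The derivative is then
	\[
		\bigl[w_{aa}(M-1)+w_{ab}(\varepsilon-1)\bigr]\log M+\bigl[w_{ab}(M-1)+w_{bb}(\varepsilon-1)\bigr]\log\varepsilon .
	\]
	Since $w_{ab}<0$, we can fix $M$ so that the second bracket is below $-1$ for all $\varepsilon\in(0,1)$. For small $\varepsilon$ the derivative is positive. After a small cut, utility $u$ therefore requires more labor than the endowment, and by normality equilibrium utility is lower.
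\end{proof}

\section{Tariff Policy}\label{sec:policy}

\subsection{Formulas for multilateral cuts}\label{sec:formulas}

Trade negotiations often apply one formula to every tariff. Consider $n$ countries, each with one household and an endowment of its own good. Every household buys every good. Country $j$'s wedge on good $k$ is $\tau_{jk}\ge0$, and $\tau_{jj}=0$, so there are no subsidies. A \emph{formula} is a function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$, and it sets $\sigma_{jk}=\varphi(\tau_{jk})$.

\begin{corollary}[The safe formula]\label{cor:formula}
	With $n\ge3$ countries, a formula is safe with substitutes for all initial tariffs if and only if it replaces each ad valorem rate $r$ by $(1+r)^t-1$, for some $t\in[0,1]$.
\end{corollary}

\begin{proof}
	Such a formula is a geometric cut. Conversely, consider the cycle formed by country~2's margin from good~3 to good~2, country~1's margin from good~2 to good~1, and country~1's margin from good~1 to good~3. Its return is $\tau_{23}+\tau_{12}-\tau_{13}$. By Theorem~\ref{thm:main}, a zero return must remain zero, so $\varphi(v+w)=\varphi(v)+\varphi(w)$ for all $v,w\ge0$. A nonnegative additive function is monotone and hence linear, so $\varphi(v)=tv$ with $t\ge0$. Choosing tariffs that give the cycle a positive return shows that $t\le1$.
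\end{proof}

The corollary requires no subdivision, and three goods suffice. It excludes the proportional cut $r\mapsto\lambda r$ with $0<\lambda<1$, the Swiss formula $r\mapsto\bar rr/(\bar r+r)$, and the cap $r\mapsto\min\{r,\bar r\}$, where $\bar r>0$. By Part~2 of Theorem~\ref{thm:main}, for each of these there is a world with homothetic preferences and net substitutes in which no transfers can compensate all countries, and in which some equilibrium after the reform leaves all of them worse off.

Theorem~\ref{thm:geometric} also gives a rule for tax harmonization. Fix any target $\bar\tau_k$ for each good, and let all agents move the same fraction of the way toward it, so that $\sigma_a=t\tau_a+(1-t)\bar\tau_{k(a)}$. This is a geometric cut, so it is safe with substitutes whatever the targets.

\subsection{Checking other proposals}\label{sec:complexity}

For a given structure, reforms other than geometric cuts can be safe, and Theorem~\ref{thm:main} describes them by finitely many linear inequalities in $\sigma$. The number of inequalities can be exponential in the number of markets. Unless $\mathrm{P}=\mathrm{NP}$, no equivalent test runs in polynomial time.

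\begin{proposition}[Complexity]\label{prop:hard}
	Given a structure and rational vectors $\tau$ and $\sigma$, deciding whether the reform is safe with substitutes is coNP-complete.
\end{proposition}

\begin{proof}
	A cycle that violates~\eqref{eq:narrow} certifies that a reform is not safe. For hardness, take integers $w_1,\dots,w_n$ and $W$, with $n\ge2$. Deciding whether some subset of the $w_i$ sums to $W$ is NP-complete \citep{Karp1972}. Let the markets be $0,\dots,n$. For each $i\ge1$, introduce two households with one transaction in each of the markets $i-1$ and $i$. On their margins from $i-1$ to $i$, let $\tau_a-\tau_b$ be $0$ for the first household and $w_i$ for the second. Add one household with a margin from $n$ to $0$ on which $\tau_a-\tau_b=-W$. Let $\sigma=\tau/2$, except that $1/4$ is added to this last household's wedge in market $n$.

	The reform halves the return on every cycle of length two. Every other cycle passes once around the ring. In the forward direction its return under $\tau$ is an integer $g=\sum_{i\in I}w_i-W$, and every subset $I$ occurs. Its return under $\sigma$ is $g/2+1/4$, which lies between $0$ and $g$ exactly when $g\neq0$. The reform is therefore safe if and only if no subset sums to $W$.
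\end{proof}

\section{Conclusion}\label{sec:conclusion}

When goods are normal and net substitutes, two systems of ad valorem distortions can be ranked without knowledge of elasticities exactly when one of them narrows the return on every arbitrage cycle of the other (Theorem~\ref{thm:main}). The classical rules of piecemeal reform meet this condition when every cycle compares only two rates. When each rate may cover many goods, only geometric cuts meet it (Theorem~\ref{thm:geometric}), and when goods may also be complements, no partial reform is safe (Theorem~\ref{thm:complements}).

The results have three limits. Compensation is lump sum, so the ranking concerns efficiency and ignores revenue requirements. Wedges are set by the reform and do not respond to it, as markups chosen by firms might. Finally, Theorem~\ref{thm:complements} concerns safety in every subdivision, and we have not characterized the reforms that are safe with complements in one fixed structure.

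\appendix

\section{Proofs}\label{app:proofs}

It remains to prove Lemmas~\ref{lem:exist} and~\ref{lem:witness}. Both proofs use the following bound. Market prices and transaction prices differ by fixed factors, and a household's expenditure function is nondecreasing in prices. At fixed utility, the value of a household's demand at market prices is therefore bounded as $p'$ ranges over the interior of the unit simplex.

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
	We give each household the income that it needs to keep its utility, plus an equal bonus, and look for prices that clear the markets.

	\emph{Excess demand.} For $p'\gg0$ in the unit simplex and $s\ge0$, define $u'_j(p',s)$ by
	\[
		E_j\bigl(P',u'_j(p',s)\bigr)=E_j(P',u_j)+s .
	\]
	By Part~1 of Assumption~\ref{ass:regular}, $p'\cdot X(P',u'(p',s))$ is continuous in $(p',s)$ and increases strictly and without bound in $s$. Let $s(p')$ be the smallest $s\ge0$ at which it is at least $p'\cdot\omega$, and put
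	\[
		Z(p')=X\bigl(P',u'(p',s(p'))\bigr)-\omega .
	\]
	The functions $s$ and $Z$ are continuous, $Z$ is bounded below, and
	\[
		p'\cdot Z(p')=\max\bigl\{0,\ p'\cdot(X(P',u)-\omega)\bigr\}
	\]
	is nonnegative and bounded. A zero of $Z$ is an equilibrium of the required kind.

	In case~(ii), transaction prices equal market prices, so
	\begin{equation}
		p'\cdot\bigl(\omega-X(P',u)\bigr)=\sum_j\bigl[P'\cdot h_j(P,u_j)-E_j(P',u_j)\bigr]=|H|\,s(p').
		\label{eq:surplus}
	\end{equation}
	Each term of the sum is nonnegative, because $E_j$ is concave and homogeneous of degree one. This gives the second equality.

	\emph{A fixed point.} For $n>|K|$, let $\Delta_n$ be the set of points in the simplex whose entries are all at least $1/n$. By Kakutani's theorem, some $p^n\in\Delta_n$ maximizes $r\cdot Z(p^n)$ over $r\in\Delta_n$. Let $M_n=\max_kZ_k(p^n)$. Then $M_n\ge p^n\cdot Z(p^n)\ge0$, and $Z_k(p^n)=M_n$ whenever $p^n_k>1/n$. Write $P^n$ for the transaction prices at $p^n$ and $s_n=s(p^n)$.

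	Suppose that for some $n$ every entry of $p^n$ exceeds $1/n$. If $M_n>0$, then $p^n\cdot Z(p^n)>0$, so $s_n=0$ and $X(P^n,u)\gg\omega=X(P,u)$. This contradicts Lemma~\ref{lem:saves} in case~(i) and equation~\eqref{eq:surplus} in case~(ii). Hence $Z(p^n)=0$, as required.

	\emph{The boundary.} Suppose instead that every $p^n$ has an entry equal to $1/n$. We derive a contradiction. Along a subsequence $p^n\to\bar p$, and $K_+=\{k:\bar p_k>0\}$ is a nonempty proper subset of $K$. For large $n$, $Z_k(p^n)=M_n\ge0$ for all $k\in K_+$. Since $p^n\cdot Z(p^n)$ is bounded and $Z$ is bounded below, $M_n$ is bounded. Every household's demand is therefore bounded along the sequence.

	Call a household \emph{linking} if it has transactions both inside and outside $K_+$. At least one exists, because the households' margins connect the markets. By Part~2 of Assumption~\ref{ass:regular}, a linking household's expenditure $E_j(P^n,u_j)+s_n$ tends to zero. Hence $s_n\to0$, and the household's purchases in $K_+$ tend to zero, both at $u'_j$ and at $u_j$. In case~(ii), its term in~\eqref{eq:surplus} has a positive limit, since $h_j(P,u_j)\gg0$. This contradicts $s_n\to0$.

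	Consider case~(i). For a household whose transactions all lie in $K_+$, prices converge to a positive vector and $u'_j\to u_j$, so the difference between its demands at $u'_j$ and $u_j$ vanishes. Together with the preceding paragraph and $Z_k(p^n)\ge0$, this gives
	\begin{equation}
		\liminf_{n\to\infty}\ \bigl(X_k(P^n,u)-\omega_k\bigr)\ge0\qquad\text{for }k\in K_+ .
		\label{eq:liminf}
	\end{equation}
	Apply Lemma~\ref{lem:swaps} to the change from $P$ to $P^n$ at utilities $u$. For large $n$, no swap leads into $K_+$ from outside, because $P^n_a/P^n_b\to0$ on such margins. The swaps within $K_+$ have rates that are bounded in $n$, and by Lemma~\ref{lem:saves} their products around cycles are less than one. Lemma~\ref{lem:shadow}, applied to these swaps, gives weights $q^n_k\ge1$, bounded in $n$, such that
	\[
		\sum_{k\in K_+}q^n_k\bigl(X_k(P^n,u)-\omega_k\bigr)\le-F_n ,
	\]
	where $F_n$ is the sum of $f_{ab}$ over the swaps that lead out of $K_+$. By~\eqref{eq:liminf}, $F_n\to0$.

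	Now value a linking household's compensated purchases in $K_+$ at the initial prices $P$. Its swaps within $K_+$ raise this value, because $\rho_{ab}P_b>P_a$. Its swaps out of $K_+$ lower it by at most $F_n\max_aP_a$. The value is initially positive, so it stays bounded away from zero. But these purchases tend to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
	For $r>0$, let $G_r(v,w)=(v^{-r}+w^{-r})^{-1/r}$ on the positive quadrant. This function is smooth, concave, and homogeneous of degree one. Its partial derivatives lie in $(0,1)$, and its cross derivative is positive. As $r\to\infty$, its gradient tends to $(1,0)$ where $v<w$ and to $(0,1)$ where $v>w$. Let $Q$ denote a variable vector of transaction prices.

	\emph{Components.} Put $c^0(Q)=G_r(Q\cdot x,Q\cdot y)$ and $\Phi(Q)=q\cdot\nabla c^0(Q)$. The function $\Phi$ is continuous, nonnegative, and homogeneous of degree zero. By~\eqref{eq:witness}, $\Phi(P)\to q\cdot x$ and $\Phi(P^*)\to q\cdot y$ as $r\to\infty$. Fix $r$ and $\eta>0$ such that
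	\[
		\Phi(P^*)>\Phi(P)+\eta .
	\]
	For each $(a,b)\in T$, put $c^{ab}(Q)=G_1(Q_a/q_a,Q_b/q_b)$ and
	\[
		z_{ab}(Q)=\frac{Q_b/q_b}{Q_a/q_a+Q_b/q_b}.
	\]
	Differentiating,
	\[
		q\cdot\nabla c^{ab}=z_{ab}^2+(1-z_{ab})^2=\tfrac12+2\bigl(z_{ab}-\tfrac12\bigr)^2 .
	\]
	Let $D(Q)=\sum_{(a,b)\in T}(z_{ab}(Q)-\frac12)^2$. By~\eqref{eq:tree}, $D(P)=D(P^*)=0$. Because $T$ is a spanning tree, the numbers $z_{ab}(P')$ determine $p'$ up to scale, and they do so continuously. There is therefore $\delta>0$ such that $D(P')<\delta$ implies $\Phi(P')>\Phi(P)+\eta$. Fix $N$ with $2N\delta>\Phi(P)+\eta$. Then
	\begin{equation}
		\Phi(P')-\Phi(P)+2N\,D(P')>\eta\qquad\text{for every }p'\gg0 .
		\label{eq:margin}
	\end{equation}

	\emph{The economy.} For each agent $j$, let $\tilde c_j$ be the sum of $Nc^{ab}$ over its margins in $T$, plus $c^0$ if $j=j_0$. Let $m_j(Q)=\prod_{a\in A_j}Q_a^{1/|A_j|}$, and fix $\varepsilon>0$ with $\varepsilon\sum_{j\in H}q\cdot\nabla m_j(P)<\eta$. Define
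	\begin{align*}
		E_j(Q)&=\tilde c_j(Q)-\ell\sum_{a\in A_j}Q_a &&\text{for a producer,}\\
		E_j(Q,u_j)&=e^{u_j}\Bigl(\tilde c_j(Q)+\varepsilon\,m_j(Q)+\ell'\sum_{a\in A_j}Q_a\Bigr) &&\text{for a household.}
	\end{align*}
	The gradients of the $\tilde c_j$ are bounded, so we can choose $\ell$ to make producers' net demands negative at all prices. We then choose $\ell'>0$ large enough that $\omega\equiv X(P,0)\gg0$.

	Parts~1 and~3 of Assumption~\ref{ass:regular} hold by construction. For Part~2, the largest entry of $\nabla m_j$ tends to infinity with the ratio of the household's highest price to its lowest. Bounded demand then requires $e^{u_j}\to0$, so expenditure tends to zero. The functions $c^{ab}$ and $m_j$ have nonnegative cross derivatives. So does $c^0$ when $x$ and $y$ are multiples of different unit vectors, and in that case Assumption~\ref{ass:subs} holds. Market prices equal to one and utilities $u=0$ form an equilibrium at $\tau$.

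	\emph{The reform.} The linear terms contribute the same demand at all prices, and $\nabla m_j\ge0$. By~\eqref{eq:margin} and the choice of $\varepsilon$,
	\[
		q\cdot\bigl(X(P',0)-\omega\bigr)\ \ge\ \Phi(P')-\Phi(P)+2N\,D(P')-\varepsilon\sum_{j\in H}q\cdot\nabla m_j(P)\ >\ 0
	\]
	for every $p'\gg0$. Demand is nondecreasing in utility, so no equilibrium at $\sigma$ has $u'\ge0$.

	Finally, we show that there is an equilibrium at $\sigma$ in which all households have the same utility $s$, which must then be negative. Let $X^H(P')$ be the households' total demand at zero utility and $X^F(P')\le0$ the producers' total net demand. Define
	\[
		e^{s(p')}=\frac{p'\cdot(\omega-X^F(P'))}{p'\cdot X^H(P')},
		\qquad
		Z(p')=e^{s(p')}X^H(P')+X^F(P')-\omega .
	\]
	On positive prices, $Z$ is continuous, homogeneous of degree zero, and bounded below, and $p'\cdot Z(p')=0$. On the simplex, the numerator of $e^{s(p')}$ is at least $\min_k\omega_k$ and the denominator is bounded, so $e^{s(p')}$ is bounded away from zero. As $p'$ converges to a boundary point of the simplex, the ratio of some household's highest price to its lowest tends to infinity, so $\max_kZ_k(p')\to\infty$. Any function with these five properties has a zero at positive prices \citep[Proposition~17.C.1]{MWG1995}.
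\end{proof}

\end{document}
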